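\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Gcl}{G_{cl}}
\newcommand{\Pcl}{P_{cl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\id}{\mathrm{id}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{THE GROTHENDIECK--SERRE PROBLEM FOR QUANTUM GROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Grothendieck--Serre problem is solved for principal bundles with a
commutative base and a finitely generated cosemisimple quantum structure
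group over $\C$. Generically trivial bundles over regular semilocal
domains are shown to be always trivial if and only if every tensor
filtration of the representations is split by a cocharacter of the group
of classical points. This condition is verified for all compact matrix
quantum groups, and for all Drinfeld--Jimbo quantum groups whose
parameter is not a root of unity. Counterexamples are given, among them
the quantum Lorentz group. Every quantum group of the class is shown to
have a canonical cocycle twist for which the answer is positive.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A geometric object is usually easier to understand on a dense open set
than at a prescribed point. It is then important to know which generic
properties persist everywhere.

For principal bundles the basic statement of this kind is the conjecture
of Grothendieck and Serre. It says that a bundle under a reductive group
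over a regular local ring is trivial if it is trivial over the field of
fractions. Colliot-Th\'el\`ene and Ojanguren \cite{CTO} proved this for
constant groups and smooth varieties over an infinite perfect field.
Fedorov and Panin \cite{FP} proved it for all reductive group schemes over
regular semilocal domains containing an infinite field. Smooth constant
groups over arbitrary fields are treated in \cite{BCS}, and \cite{C} is a
survey.

Here we answer the same question for quantum structure groups. A complex
linear algebraic group is reductive precisely when its algebra of
functions is cosemisimple. Accordingly, our structure groups will be given
by finitely generated cosemisimple Hopf algebras. Bundles will be
Hopf--Galois extensions with a central base, as in \cite{R,KS}.

The quantum problem has a difficulty which is absent in the classical one.
An ordinary bundle is locally trivial in the \'etale topology. A quantum
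bundle may have fibres without any points, and the isomorphism type of the
fibre may jump. \DJ ur\dj evi\'c \cite{D} showed that a \emph{locally
trivial} bundle over a compact manifold, under a compact matrix quantum
group, amounts to an ordinary bundle under the group $\Gcl$ of classical
points. To use such a reduction, one must first decide whether local
triviality spreads from the generic point to the whole base.

Two cases are immediate. If the Hopf algebra is commutative then a
generically trivial bundle is commutative, by flatness, and \cite{FP}
applies. If the Hopf algebra is finite-dimensional then a generic point of
the bundle is integral over the base, and hence regular. For
finite-dimensional Hopf algebras Meir \cite{Me} has also described all
fibres by means of invariant theory. We know of no earlier general result
in infinite dimension, and we have not seen the quantum problem formulated
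in print.

Let us describe the contents.

\smallskip
In Section 2 bundles are expressed through tensors. We prove that a bundle
over a reduced Noetherian ring comes from a $\Gcl$-torsor as soon as all
its geometric fibres have points.

Section 3 introduces tensor filtrations. For ordinary groups these always
split, by the results of Saavedra Rivano \cite{SR} and Ziegler \cite{Z}.
For quantum groups they need not, and each non-split filtration produces a
generically trivial bundle over the affine line with a non-trivial fibre.

In Section 4 we prove that this is the only obstruction. The main result,
Theorem~\ref{thm:main}, says that the Grothendieck--Serre statement holds
over all regular semilocal domains containing $\C$ if and only if all
tensor filtrations split. The specialization step adapts Mumford's proof
of the numerical criterion \cite[\S2.1]{MFK}. The last step uses the
theorem of Fedorov and Panin.

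In Section 5 the criterion is applied. It holds for every compact matrix
quantum group (Theorem~\ref{thm:cqg}), and for every Drinfeld--Jimbo
quantum group away from roots of unity (Theorem~\ref{thm:dj}). For the
quantum group of a bilinear form it holds exactly when the asymmetry of
the form is diagonalizable. It fails for the quantum Lorentz group,
although the classical points of that group form a reductive group.

There are two appendices. The first contains a lemma on limits inside an
orbit. In the second we construct, for every quantum group of our class, a
canonical cocycle twist satisfying the criterion.

Only structure groups defined over $\C$ are considered. Hopf algebras
which vary over the base, and bases of positive or mixed characteristic,
are not treated.

\smallskip
Throughout, a quantum group $G$ is given by a cosemisimple Hopf algebra
$\A$ over $\C$, finitely generated as an algebra. We write $\Rep(G)$ for
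the semisimple monoidal category of finite-dimensional right
$\A$-comodules. We fix a representation $U$ whose matrix coefficients
generate $\A$. Every irreducible representation is then a direct summand
of some $U^{\otimes a}$, with $a\geq0$.

The set of all intertwiners $T\colon U^{\otimes a}\to U^{\otimes b}$, for
all $a,b\geq0$, will be denoted by $\I$. The group $\GL(U)$ acts on
$\Hom(U^{\otimes a},U^{\otimes b})$ by
$$g\cdot T=g^{\otimes b}\,T\,(g^{\otimes a})^{-1}.$$
Base rings are commutative $\C$-algebras. A reductive algebraic group is
allowed to be disconnected.

\section{Bundles and Their Classical Points}

Let $R$ be a base ring.

\begin{defn}
A \emph{principal $G$-bundle} over $R$ is a faithfully flat $R$-algebra
$\B$, with $R$ central, together with a coaction
$F\colon\B\to\A\otimes\B$ which is a homomorphism of $R$-algebras, such
that
$$\B\otimes_R\B\to\A\otimes\B,\qquad b\otimes b'\mapsto F(b)(1\otimes b')$$
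is bijective. The bundle is \emph{trivial} if it is isomorphic to
$\A\otimes R$.
\end{defn}

A bundle determines its associated modules $P(V)=V\,\square_{\A}\,\B$. By
the correspondence of Ulbrich and Schauenburg \cite{U,S}, this identifies
bundles over $R$, and their isomorphisms, with $\C$-linear strong monoidal
functors $P$ from $\Rep(G)$ to finitely generated projective $R$-modules,
and their monoidal isomorphisms. From now on a bundle will mean such a
functor. The trivial bundle is $V\mapsto R\otimes V$. Base change to $R'$
is written $P_{R'}$, and $P(U^{\otimes a})$ is identified with
$P(U)^{\otimes a}$.

\begin{lem}\label{lem:iso}
Isomorphisms of bundles $P\to Q$ correspond bijectively to $R$-linear
isomorphisms $g\colon P(U)\to Q(U)$ satisfying
\begin{equation}\label{eq:iso}
g^{\otimes b}P(T)=Q(T)g^{\otimes a}
\end{equation}
for all $T\colon U^{\otimes a}\to U^{\otimes b}$ in $\I$.
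\end{lem}
\begin{proof}
Equations \eqref{eq:iso} say that the maps $g^{\otimes a}$ form a monoidal
isomorphism between the restrictions of $P$ and $Q$ to the tensor powers
of $U$. A natural transformation of additive functors extends uniquely to
direct sums and direct summands. The extension is monoidal by naturality.
\end{proof}

In particular, the automorphisms of the trivial bundle form a linear
algebraic group
$$\Gcl=\{g\in\GL(U)\mid g\cdot T=T\text{ for all }T\in\I\}.$$
Its points are the characters of $\A$, that is, the \emph{classical
points} of $G$.

For a bundle $P$ let $\Pcl(R')$ be the set of trivializations of $P_{R'}$.
By Lemma~\ref{lem:iso}, $\Pcl$ is an affine scheme of finite type over
$R$. The group $\Gcl$ acts simply transitively on each non-empty set
$\Pcl(R')$. However, the fibres of $\Pcl$ may be empty.

\begin{defn}
A bundle $P$ is \emph{classical} if $\Pcl$ is a $\Gcl$-torsor over $R$.
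Equivalently, $P$ is locally trivial in the \'etale topology.
\end{defn}

By descent, $P\mapsto\Pcl$ is an equivalence between classical bundles and
$\Gcl$-torsors. The inverse sends a torsor to its associated vector
bundles. This is the algebraic form of the reduction in
\cite[Section~2]{D}.

The scheme $\Gcl$ is defined by finitely many of its equations. A finite
family $\tau=(T_1,\dots,T_r)$ in $\I$ whose stabilizer is $\Gcl$ will be
called a \emph{test family}. Any larger finite family is again a test
family. We regard $\tau$ as a vector in the corresponding direct sum $W$
of spaces of linear maps, and put
$$Y=\GL(U)\cdot\tau\subseteq W.$$
The orbit $Y$ is smooth and open in its closure $\overline Y$, and the
orbit map $\GL(U)\to Y$ is a $\Gcl$-torsor.

\begin{lem}\label{lem:torsor}
Let $R$ be reduced and Noetherian. If $\Pcl\to\Spec R$ is surjective then
$P$ is classical.
\end{lem}
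\begin{proof}
By surjectivity, $P(U)$ has rank $\dim U$. The question is local, so we
may assume that $P(U)=R\otimes U$. Then $\Pcl$ is the closed subscheme of
$\GL(U)_R$ given by $g\cdot T=P(T)$ for $T\in\I$. Since $R$ is Noetherian,
the equations belonging to one test family $\tau$ suffice.

Thus $\Pcl$ is the fibre product of the orbit map $\GL(U)\to W$ and the
morphism $x=P(\tau)\colon\Spec R\to W$. By assumption $x$ takes its values
in $Y$. As $R$ is reduced, $x$ factors through the subscheme $Y$. Hence
$\Pcl$ is the pull-back of the torsor $\GL(U)\to Y$.
\end{proof}

\section{Tensor Filtrations}

Let $L\supseteq\C$ be a field. Filtrations of finite-dimensional spaces
will be decreasing, indexed by $\Z$, exhaustive and separated.

\begin{defn}
A \emph{tensor filtration} over $L$ is a choice of a filtration $(V^m)$ of
$L\otimes V$ for each representation $V$, such that all intertwiners are
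filtered maps, the trivial representation lies in degree $0$, and
$$(V\otimes V')^m=\sum_{i+j=m}V^i\otimes V'^j.$$
\end{defn}

A cocharacter $\mu$ of $\GL(U)_L$ is the same as a grading
$L\otimes U=\bigoplus U_m$, where $\mu(t)$ acts on $U_m$ by $t^m$. It
induces the filtration $U^m=\bigoplus_{j\geq m}U_j$, and every filtration
arises in this way.

\begin{lem}\label{lem:fil}
(i) Tensor filtrations correspond bijectively to those filtrations of
$L\otimes U$ for which every $T\in\I$ is filtered.

(ii) The filtration induced by $\mu$ has this property if and only if
$$T^\mu=\lim_{t\to0}\mu(t)\cdot T$$
exists for every $T\in\I$.
\end{lem}
\begin{proof}
Let a filtration as in (i) be given. Realize $V$ as a summand of a direct
sum of tensor powers of $U$, with inclusion $i$ and projection $p$. The
idempotent $ip$ is filtered, so the subspace and quotient filtrations of
$V$ coincide. Every intertwiner $f\colon V\to V'$ is filtered, because
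$i'fp$ is. In particular the result is independent of the realization.
Using $p\otimes p'$ we see that it is compatible with tensor products.
Uniqueness is clear.

Both conditions in (ii) say that $T$ has no components of negative weight.
\end{proof}

\begin{defn}
A tensor filtration is \emph{split} if it is induced by a cocharacter of
$(\Gcl)_L$. Equivalently, it comes from a grading of $L\otimes U$ which is
preserved by all $T\in\I$.
\end{defn}

\begin{lem}\label{lem:limit}
Let $L$ be algebraically closed, let $\mu$ induce a tensor filtration, and
let $\tau$ be a test family. The filtration is split if and only if
$\tau^\mu\in Y(L)$.
\end{lem}
\begin{proof}
Let $N_\mu$ be the group of those $u\in\GL(U)(L)$ for which
$\mu(t)u\mu(t)^{-1}\to1$ as $t\to0$. The cocharacters inducing the same
filtration as $\mu$ are precisely the $u\mu u^{-1}$ with $u\in N_\mu$.

If one of them fixes $\tau$, then $u^{-1}\cdot\tau$ is fixed by $\mu$.
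Hence
$$u^{-1}\cdot\tau=\lim_{t\to0}\bigl(\mu(t)u^{-1}\mu(t)^{-1}\bigr)\cdot
\bigl(\mu(t)\cdot\tau\bigr)=\tau^\mu .$$

Conversely, if $\tau^\mu\in Y(L)$ then Lemma~\ref{lem:A} gives
$u\in N_\mu$ with $\tau=u\cdot\tau^\mu$. The cocharacter $u\mu u^{-1}$
fixes $\tau$, so it takes its values in $\Gcl$.
\end{proof}

\begin{lem}\label{lem:open}
(i) If all tensor filtrations over $\C$ are split, then so are all tensor
filtrations over any extension field.

(ii) Let $D\subseteq\Gcl$ be a torus. If all $D$-stable tensor filtrations
over $\C$ are split, then all tensor filtrations over $\C$ are split.
\end{lem}
\begin{proof}
Fix the dimensions of the spaces $U^m$. By Lemma~\ref{lem:fil}, tensor
filtrations of this type form a closed subvariety $X$ of a flag variety.

Let $\lambda$ be a cocharacter of $\Gcl$ inducing a point of $X$, and let
$U_{\leq m}$ be the sum of its weight spaces of weights at most $m$. The
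conditions
$$U=U^m\oplus U_{\leq m-1}\qquad(m\in\Z)$$
define an open neighbourhood $X_\lambda\subseteq X$ of that point.

We claim that each point of $X_\lambda$, over any field, is split. The
spaces $U^m\cap U_{\leq m}$ form a grading which splits both the
decreasing and the increasing filtration. The same is then true on tensor
powers, where the graded pieces are again the intersections of the two
filtrations. Each $T\in\I$ preserves both filtrations. Hence it preserves
the grading, and the claim follows.

In case (i) the sets $X_\lambda$ contain all complex points of $X$, so
they cover $X$. In case (ii) the complement of their union is a projective
variety on which $D$ acts without fixed points. It is empty by Borel's
fixed point theorem.
\end{proof}

Next we pass from filtrations to bundles. For a tensor filtration over
$\C$ consider the Rees modules
\begin{equation}\label{eq:rees}
P(V)=\sum_m\C[t]\,t^{-m}V^m\subseteq V[t,t^{-1}].
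\end{equation}

\begin{lem}\label{lem:rees}
Formula \eqref{eq:rees} defines a bundle over $\C[t]$ which is trivial
over $\C[t,t^{-1}]$. Its fibre at $t=0$ is trivial if and only if the
filtration is split.
\end{lem}
\begin{proof}
Choose a grading of $V$ splitting its filtration, and a homogeneous basis.
The elements $t^{-m}v$, for basis vectors $v$ of degree $m$, form a basis
of $P(V)$. Hence $P(V)$ is free and $P(V\otimes V')=P(V)\otimes P(V')$.
Functoriality and triviality over $\C[t,t^{-1}]$ are clear.

Let $\mu$ induce the filtration of $U$. Then $\mu(t)$ identifies $P(U)$
with $U[t]$, and $P(T)$ with $\mu(t)\cdot T$. So the fibre at $0$ sends
$T$ to $T^\mu$. If this fibre is trivial then $\tau^\mu\in Y$, and
Lemma~\ref{lem:limit} applies. If the filtration is split we may choose
$\mu$ in $\Gcl$, and then $T^\mu=T$.
\end{proof}

\section{Generically Trivial Bundles}

We begin with a formal disc.

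\begin{pro}\label{pro:disc}
Assume that all tensor filtrations over $\C$ are split. Let
$L\supseteq\C$ be algebraically closed, and let $P$ be a bundle over
$L[[t]]$ which is trivial over $L((t))$. Then the fibre $P_L$ at $t=0$ is
trivial.
\end{pro}
\begin{proof}
Identify $P(U)$ with $L[[t]]\otimes U$. There is an invertible matrix $g$
over $L((t))$ such that $P(T)=g\cdot T$ for all $T\in\I$. By the theory of
elementary divisors,
$$g=k_1\mu(t)k_2,$$
where $k_1,k_2$ are invertible over $L[[t]]$ and $\mu$ is a cocharacter
over $L$. We replace $\mu$ by $k_2(0)^{-1}\mu k_2(0)$, and absorb the left
factor $k_1k_2(0)$ into the identification of $P(U)$. This allows us to
assume that
$$g=\mu(t)k,\qquad k(0)=1.$$

For $T\in\I$ decompose $k\cdot T=\sum_jy_j(t)$ into its components of
weight $j$ under $\mu$. These are power series, and $y_j(0)=T_j$ is the
component of $T$ of weight $j$. We have
\begin{equation}\label{eq:weights}
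P(T)=\sum_jt^jy_j(t).
\end{equation}
The left-hand side has no pole, so $T_j=0$ for $j<0$. By
Lemma~\ref{lem:fil}, $\mu$ induces a tensor filtration over $L$. It is
split by Lemma~\ref{lem:open}~(i). Setting $t=0$ in \eqref{eq:weights} we
also obtain
\begin{equation}\label{eq:fibre}
P_L(T)=T^\mu+(\text{components of negative weight}).
\end{equation}

Choose a test family $\tau$ so large that the equation
$h\cdot\tau=P_L(\tau)$ in $h\in\GL(U)_L$ defines the scheme of
trivializations of $P_L$. Put $x=P_L(\tau)$. Since $P(\tau)=g\cdot\tau$,
the point $x$ lies in $\overline Y$. By \eqref{eq:fibre} and
Lemma~\ref{lem:limit},
$$\lim_{s\to\infty}\mu(s)\cdot x=\tau^\mu\in Y(L).$$
The set $\overline Y\setminus Y$ is closed and invariant under $\GL(U)$,
so it cannot contain $x$. Therefore $x\in Y(L)$, and $P_L$ is trivial.
\end{proof}

Let $R$ be a domain with field of fractions $K$. We shall say that a
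bundle $P$ over $R$ \emph{has a generic point} if it becomes trivial over
some field extension of $K$.

\begin{pro}\label{pro:reduction}
Assume that all tensor filtrations over $\C$ are split. Then every bundle
over a Noetherian domain which has a generic point is classical.
\end{pro}
\begin{proof}
The scheme $\Pcl$ is of finite type, so it has a point over a finite
extension $K'$ of $K$. Let $\mathfrak p$ be a non-zero prime of $R$. There
is a discrete valuation ring with field of fractions $K'$ which dominates
$R_{\mathfrak p}$ \cite[7.1.7]{EGA}. By Cohen's theorem its completion is
$\ell[[t]]$, where the coefficient field $\ell$ can be chosen to contain
$\C$.

Apply Proposition~\ref{pro:disc} to the base change of $P$ to
$\overline\ell[[t]]$. We obtain a point of $\Pcl$ above $\mathfrak p$.
Hence $\Pcl\to\Spec R$ is surjective, and Lemma~\ref{lem:torsor} applies.
\end{proof}

\begin{pro}\label{pro:reductive}
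If every generically trivial bundle over $R=\C[[x,y]]$ is classical, then
$\Gcl$ is reductive.
\end{pro}
\begin{proof}
Otherwise the centre $N$ of the unipotent radical of $\Gcl$ is a non-zero
vector group, normal in $\Gcl$. Take $0\neq\xi\in N(\C)$ and put
$c=\xi/(xy)\in N(R_{xy})$. Glue the trivial bundles over $R_x$ and $R_y$
by $c$. This gives a monoidal functor from $\Rep(G)$ to vector bundles on
the punctured spectrum of $R$.

Since $R$ is regular local of dimension two, restriction is a monoidal
equivalence from free $R$-modules of finite rank to such vector bundles.
So our functor extends to a generically trivial bundle $P$ over $R$. By
assumption $\Pcl$ is a torsor, and by Hensel's lemma it has an $R$-point.
This means that
$$c=ab^{-1},\qquad a\in\Gcl(R_x),\quad b\in\Gcl(R_y).$$

The images of $a$ and $b$ in the affine group $\Gcl/N$ agree over
$R_{xy}$. They therefore define a point over $R_x\cap R_y=R$, which lifts
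to some $s\in\Gcl(R)$. Now $as^{-1}\in N(R_x)$, $bs^{-1}\in N(R_y)$ and
$c=(as^{-1})(bs^{-1})^{-1}$. It follows that $1/(xy)\in R_x+R_y$, which is
false.
\end{proof}

We shall use the following form of the theorem of Fedorov and Panin
\cite[Theorem~1]{FP}. \emph{Let $R$ be a regular semilocal domain
containing an infinite field. A torsor under a reductive $R$-group scheme
with connected fibres is trivial if it has a point over the field of
fractions.}

\begin{thm}\label{thm:main}
The following conditions on $G$ are equivalent.

(i) Over every regular semilocal domain containing $\C$, every generically
trivial $G$-bundle is trivial.

(ii) The same holds over the single ring $\C[t]_{(t)}$.

(iii) Every tensor filtration over $\C$ is split.

(iv) Over every Noetherian domain containing $\C$, every $G$-bundle with a
generic point is classical.

If they hold then $\Gcl$ is reductive. Moreover, two bundles with generic
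points over a regular semilocal domain $R\supseteq\C$ are then isomorphic
as soon as they are isomorphic over the field of fractions of $R$.
\end{thm}
\begin{proof}
Clearly (i) implies (ii). Lemma~\ref{lem:rees} shows that (ii) implies
(iii), and Proposition~\ref{pro:reduction} that (iii) implies (iv).

Assume (iv). The group $\Gcl$ is reductive by
Proposition~\ref{pro:reductive}. Let $P$ and $Q$ be as in the last
assertion, and let $K$ be the field of fractions of $R$. Both bundles are
classical. Hence the scheme $Z$ of isomorphisms $P\to Q$ is a torsor under
the automorphism group scheme $\Sigma$ of $P$, and $\Sigma$ is an \'etale
form of $\Gcl$. Its identity component $\Sigma^0$ is a reductive $R$-group
scheme, and $Z/\Sigma^0$ is finite \'etale over $R$.

A $K$-point of $Z$ gives a $K$-point of $Z/\Sigma^0$. The latter extends
to an $R$-point, because $R$ is normal. The part of $Z$ above this
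$R$-point is a $\Sigma^0$-torsor with a $K$-point. By the theorem of
Fedorov and Panin it has an $R$-point, so $P\cong Q$. Taking $Q$ trivial
we obtain (i).
\end{proof}

\begin{defn}
We say that $G$ has the \emph{Grothendieck--Serre property} if it
satisfies the conditions of Theorem~\ref{thm:main}.
\end{defn}

\section{Examples}

We first establish the property for the two principal classes of quantum
groups. Then we show how it can fail.

\subsection{Compact Matrix Quantum Groups}

Let $\A$ be the Hopf algebra of polynomial functions on a compact matrix
quantum group \cite{W}. It is finitely generated and cosemisimple, and
every representation can be made unitary. The following argument is
related to the classical link between self-adjointness and closed orbits
\cite{KN}.

\begin{thm}\label{thm:cqg}
Every compact matrix quantum group has the Grothendieck--Serre property.
\end{thm}
\begin{proof}
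Give $U$ an invariant scalar product. The tensor powers of $U$ are then
unitary, so $\I$ is closed under taking adjoints.

For a tensor filtration put $U_m=U^m\cap(U^{m+1})^\perp$. This is an
orthogonal grading which splits the filtration. The induced grading of
$V=U^{\otimes a}$ is again orthogonal and splits the filtration of $V$.
Hence its pieces are
$$V_m=V^m\cap(V^{m+1})^\perp .$$
If $T\in\I$, then both $T$ and $T^*$ are filtered. So $T$ preserves the
terms of the filtrations and their orthogonal complements. It therefore
preserves the grading.
\end{proof}

This includes the free orthogonal and free unitary quantum groups, the
quantum permutation groups, and the quantum automorphism groups of finite
graphs. No assumption of Kac type or of finite presentation is needed.

\subsection{Drinfeld--Jimbo Quantum Groups}

Let $H$ be a connected complex semisimple group with maximal torus $D$,
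and let $q\in\C^\times$ be not a root of unity. Put $\A=\mathcal O_q(H)$.
Then $\Rep(G)$ consists of the finite-dimensional $U_q(\mathfrak h)$-modules
of type one whose weights are characters of $D$, where $\mathfrak h$ is
the Lie algebra of $H$. The weight grading embeds $D$ into $\Gcl$. For
non-real $q$ there is in general no unitary structure, and we shall use
the braiding instead.

We recall two facts from \cite[Chapters 5--7]{J}. The category is
semisimple, and its simple objects $V(\lambda)$ are generated by highest
weight vectors $v_\lambda$. Secondly, there are intertwiners
$c\colon V'\otimes V\to V\otimes V'$ which send a product $w\otimes v$ of
weight vectors to a non-zero multiple of
\begin{equation}\label{eq:braid}
v\otimes w+\sum_i\gamma_i\,F_iv\otimes E_iw+\cdots,\qquad\gamma_i\neq0.
\end{equation}
In each omitted term the weight of $v$ is lowered, and the weight of $w$
raised, by a sum of at least two simple roots.

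\begin{thm}\label{thm:dj}
If $q$ is not a root of unity then $\mathcal O_q(H)$ has the
Grothendieck--Serre property.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:open}~(ii) it is enough to split a $D$-stable tensor
filtration. Put $\nu(v)=\max\{m\mid v\in V^m\}$ and $\nu(0)=\infty$. Then
$\nu(v\otimes w)=\nu(v)+\nu(w)$.

The filtration of $V\otimes V'$ is stable under $D\times D$. Hence the
projections onto products of weight spaces are filtered. Since $c$ is
filtered, \eqref{eq:braid} gives
\begin{equation}\label{eq:EF}
\nu(F_iv)+\nu(E_iw)\geq\nu(v)+\nu(w)
\end{equation}
for all weight vectors $v,w$ in all representations. Define
$$a_i=\inf\bigl(\nu(F_iv)-\nu(v)\bigr),\qquad
b_i=\inf\bigl(\nu(E_iw)-\nu(w)\bigr),$$
where $v$ and $w$ run over all non-zero weight vectors.

For suitable $\lambda$, the vector $E_iF_iv_\lambda$ is a non-zero
multiple of $v_\lambda$. In particular neither $E_i$ nor $F_i$ vanishes
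identically. So \eqref{eq:EF} shows that $a_i,b_i$ are finite and
$a_i+b_i\geq0$. On the other hand
$\nu(v_\lambda)=\nu(E_iF_iv_\lambda)\geq\nu(v_\lambda)+a_i+b_i$.
Thus $b_i=-a_i$. Let $a$ be the rational linear form on weights which
takes the value $a_i$ on the $i$-th simple root.

Let $v\in V(\lambda)$ be a non-zero vector of weight $\beta$. It is a
linear combination of monomials in the $F_i$ applied to $v_\lambda$, so
$$\nu(v)\geq\nu(v_\lambda)+a(\lambda-\beta).$$
Some monomial in the $E_i$ sends $v$ to a non-zero multiple of
$v_\lambda$, and this gives the opposite inequality. Hence
\begin{equation}\label{eq:degree}
\nu(v)=e(\lambda)-a(\beta),\qquad
\text{where }e(\lambda)=\nu(v_\lambda)+a(\lambda).
\end{equation}
So the filtration of $V(\lambda)$ is split by the grading which puts the
whole $\beta$-weight space in degree $e(\lambda)-a(\beta)$. Decompose $U$
into simple modules and grade it in this way.

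In a product $V(\lambda_1)\otimes\dots\otimes V(\lambda_r)$ the
$\beta$-weight space then lies in degree $\sum_je(\lambda_j)-a(\beta)$. A
simple summand $V(\lambda)$ of this product carries the induced
filtration, because both the inclusion and a projection are filtered.
Comparison with \eqref{eq:degree} gives $e(\lambda)=\sum_je(\lambda_j)$.

Therefore an intertwiner between two such products vanishes unless the two
sums agree. If they agree it preserves degrees, since it preserves
weights. Hence every $T\in\I$ preserves the grading.
\end{proof}

\subsection{Quantum Groups of Bilinear Forms}

Let $E$ be a non-degenerate bilinear form on $U=\C^n$, with $n\geq2$. Its
\emph{asymmetry} is the operator $\sigma$ defined by
$E(w,v)=E(v,\sigma w)$. It is an isometry of $E$ and commutes with all
isometries.

Let $G_E$ be the quantum group of Dubois-Violette and Launer \cite{DL}.
Its Hopf algebra is universal for the condition that $E$ and the inverse
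tensor $E'\colon\C\to U\otimes U$ are intertwiners. Its classical points
are the isometries of $E$.

Let $q$ be a root of $q^2+q\operatorname{tr}\sigma+1=0$. Bichon \cite{B}
proved that $\Rep(G_E)$ is monoidally equivalent to $\Rep(SL_q(2))$, with
$U$ corresponding to the fundamental representation. We assume that
$q=\pm1$ or that $q$ is not a root of unity. Then the category is
semisimple, and $\I$ is generated by $E$ and $E'$.

\begin{pro}\label{pro:forms}
The quantum group $G_E$ has the Grothendieck--Serre property if and only
if $\sigma$ is diagonalizable.
\end{pro}
\begin{proof}
If $\sigma$ is not diagonalizable, its unipotent part is a non-trivial
central unipotent element of $\Gcl$. Then $\Gcl$ is not reductive, and the
property fails by Theorem~\ref{thm:main}.

Let $\sigma$ be diagonalizable, and consider a tensor filtration. Since
$E$ is filtered, $E(U^i,U^j)=0$ for $i+j>0$. Since $E'$ is filtered too,
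the form induced on $\gr\,U$ is non-degenerate. Hence $U^{1-m}$ is both
the left and the right annihilator of $U^m$. It follows that $\sigma$
preserves the filtration.

The form pairs the eigenspace $U(z)$ of $\sigma$ with $U(z^{-1})$, and the
two pairings between these spaces are proportional. For each pair
$\{z,z^{-1}\}$ with $z\neq\pm1$, split the filtration of $U(z)$
arbitrarily and give $U(z^{-1})$ the dual grading. On $U(\pm1)$ the form
is symmetric or alternating, and the filtration is a self-dual flag. Such
a flag is split by a Witt decomposition. The resulting cocharacter
preserves $E$, so it lies in $\Gcl$.
\end{proof}

The smallest counterexample is the Jordanian deformation of $SL(2)$. Put
$$E_t=\begin{pmatrix}0&1\\-1&t^2\end{pmatrix},\qquad E=E_1.$$
Here $\operatorname{tr}\sigma=-2$ and $q=1$. For
$\mu(t)=\operatorname{diag}(t,t^{-1})$ we have $\mu(t)\cdot E=E_t$, and
both $E_t$ and its inverse are polynomial in $t$. So $\mu$ induces a
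tensor filtration, whose Rees bundle $P$ satisfies $P(E)=E_t$. This bundle
is trivial for $t\neq0$. Its fibre at $0$ is not trivial, because $E_0$ is
alternating and $E$ is not. For the general description of $G_E$-bundles
by bilinear forms see \cite{B,A}.

By Bichon's equivalence, $P$ and the trivial $G_E$-bundle may also be
regarded as bundles under the ordinary group $SL(2)$, with noncommutative
total spaces. Over $\C[t]_{(t)}$ they are generically isomorphic but not
isomorphic. Since $SL(2)$ has the Grothendieck--Serre property, generic
points cannot be omitted from the last assertion of
Theorem~\ref{thm:main}.

\subsection{The Quantum Lorentz Group}

In the preceding family, failure is always detected by $\Gcl$. We now show
that this is not so in general.

Let $q$ be not a root of unity, and let $\mathcal C=\Rep(SL_q(2))$ with
its braiding $c$. On the semisimple category
$\mathcal C\boxtimes\mathcal C$ consider the functor
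$V_1\boxtimes V_2\mapsto V_1\otimes V_2$, with tensor structure
$$\id\otimes c\otimes\id\colon(V_1\otimes V_2)\otimes(V_1'\otimes V_2')
\to(V_1\otimes V_1')\otimes(V_2\otimes V_2').$$
By Tannaka reconstruction this is the forgetful functor of a finitely
generated cosemisimple Hopf algebra. The resulting quantum group $G$ is
the algebraic version of the quantum Lorentz group; compare \cite{PW}.

\begin{pro}
The group $\Gcl$ is reductive, but $G$ does not have the
Grothendieck--Serre property.
\end{pro}
\begin{proof}
A classical point of $G$ is determined by its restrictions $g,h$ to the
two copies of $\mathcal C$, and these satisfy
$c(h\otimes g)=(g\otimes h)c$. Classical points of $SL_q(2)$ commute with
an asymmetry which has the distinct eigenvalues $-q^{\pm1}$. Hence in the
weight basis of the fundamental representation
$$g=\operatorname{diag}(x,x^{-1}),\qquad h=\operatorname{diag}(y,y^{-1}).$$
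The term $Fv\otimes Ew$ in \eqref{eq:braid} forces $x^2=y^2$. In
particular $\Gcl$ is a closed subgroup of a torus, so it is reductive.

Filter $V_1\otimes V_2$ by giving $v_1\otimes v_2$ the degree $-\beta$,
where $\beta\in\Z$ is the weight of $v_1$. By \eqref{eq:braid} the tensor
structure is triangular for these degrees, with invertible diagonal part.
So it is an isomorphism of filtered spaces, and we have a tensor
filtration.

A splitting cocharacter would be trivial on the second copy of
$\mathcal C$ and non-trivial on the first. This contradicts $x^2=y^2$.
\end{proof}

\appendix
\section{Limits Inside an Orbit}

The following is a special case of a theorem of Bate, Martin, R\"ohrle and
Tange \cite[Theorem~3.3]{BMRT}. We include a short proof valid in
characteristic zero. The group $N_\mu$ was defined in the proof of
Lemma~\ref{lem:limit}.

\begin{lem}\label{lem:A}
Let $W$ be a finite-dimensional representation of $\GL(U)$ over an
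algebraically closed field of characteristic zero. Suppose that
$w_0=\lim_{t\to0}\mu(t)w$ exists and lies in the orbit $Y$ of $w$. Then
$w\in N_\mu w_0$.
\end{lem}
\begin{proof}
Let $W_{>0}$ be the sum of the positive weight spaces of $\mu$, and put
$Y^+=Y\cap(w_0+W_{>0})$. This set contains $N_\mu w_0$ and all the points
$\mu(t)w$.

The tangent space of $Y$ at $w_0$ is $\mathfrak{gl}(U)w_0$. The map
$\xi\mapsto\xi w_0$ preserves weights, because $w_0$ is fixed by $\mu$.
Hence the tangent space of $Y^+$ at $w_0$ is contained in
$\mathfrak{gl}(U)_{>0}\,w_0$. The latter is the tangent space of the
smooth subvariety $N_\mu w_0\subseteq Y^+$. Therefore $N_\mu w_0$ contains
a neighbourhood of $w_0$ in $Y^+$.

It follows that $\mu(t)w\in N_\mu w_0$ for some $t\neq0$. Since $\mu(t)$
normalizes $N_\mu$ and fixes $w_0$, we get $w\in N_\mu w_0$.
\end{proof}

\section{The Canonical Twist}

Consider a tensor filtration over $\C$, induced by $\mu$. The fibre at $0$
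of its Rees bundle is the monoidal functor $V\mapsto\gr\,V$. By Tannaka
reconstruction it is the forgetful functor of a quantum group $G^\mu$,
whose intertwiners are the maps $T^\mu$. This functor preserves dimensions
and $\Rep(G)$ is semisimple, so $G^\mu$ is a $2$-cocycle twist of $G$
\cite{S}. We call the passage from $G$ to $G^\mu$ a \emph{degeneration},
and call it \emph{proper} if the filtration is not split. By
Lemma~\ref{lem:rees}, a degeneration which is not proper does not change
the isomorphism class of the functor.

\begin{pro}
Every sequence of proper degenerations starting from $G$ terminates. All
maximal sequences end in the same quantum group, up to isomorphism. This
is a cocycle twist of $G$ with the Grothendieck--Serre property.
\end{pro}
\begin{proof}
Choose $\tau$ so large that it is a test family for $G$ and $\tau^\mu$ is
a test family for $G^\mu$. If the degeneration is proper then
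$\tau^\mu\in\overline Y\setminus Y$, by Lemma~\ref{lem:limit}. The orbit
of $\tau^\mu$ then has smaller dimension than $Y$, so
$$\dim\Gcl<\dim(G^\mu)_{cl}\leq(\dim U)^2.$$
Hence every sequence terminates. At its end all tensor filtrations are
split, and Theorem~\ref{thm:main} applies.

Any two filtrations of $U$ are induced by commuting cocharacters $\mu$ and
$\mu'$. If both are tensor filtrations, then each component of each
$T\in\I$ has non-negative weights for both cocharacters. So $\mu'$ induces
a tensor filtration for $G^\mu$, and $\mu$ induces one for $G^{\mu'}$.
Moreover
$$(T^\mu)^{\mu'}=(T^{\mu'})^{\mu}.$$
Thus $G^\mu$ and $G^{\mu'}$ have a common degeneration. Uniqueness of the
final term follows by descending induction on $\dim\Gcl$.
\end{proof}

For the Jordanian deformation the final term is the ordinary group
$SL(2)$. In particular, the Grothendieck--Serre property is not determined
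by the monoidal category of representations.

\end{document}
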